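\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sby}{\mathsf{b}}
\newcommand{\sg}{\mathsf{g}}

\begin{document}

\title[Distributive intervals of the weak order]{Distributive intervals of the weak order, 0-Hecke sinks and a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number $d_n$ of intervals in the weak order on $\Sn$ that are distributive lattices, a problem posed by Stanley.
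We view such an interval as a class of labeled runs of a queue with a bypass, and represent each class by its unique sink under a $0$-Hecke action.
Cutting the sinks at their largest stored label gives an explicit matrix Riccati equation, which counts the intervals by rank and computes $d_n$ in polynomial time.
We prove that the exponential generating function is meromorphic in the disc $|x|<1/2$ and that $d_n\sim\kappa\mu^n n!$ for constants $\kappa>0$ and $\mu>2$.
The same cut enumerates the allowable pairs of a priority queue of any bounded capacity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Every interval of the weak order on the symmetric group $\Sn$ is a lattice, and Stembridge \cite{Stembridge} determined which of these lattices are distributive.
They are the intervals $[\sigma,\tau]$ for which $\sigma^{-1}\tau$ avoids the pattern $321$, and they are also exactly the modular intervals \cite{Tenner}.
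Several related families have been enumerated.
The distributive intervals that start at the identity are counted by the Catalan numbers, those that start at an atom were counted by Tenner \cite{Tenner}, and the Boolean intervals are treated in \cite{EHKM}.
For the family of all intervals no formula is known, although Elvey Price and Park \cite{EP} recently showed that its size is $(n!)^{3/2}e^{cn+o(n)}$ for a constant $c$.

This article answers the following question of Stanley \cite[Exercise 3.185]{EC1}: What is the total number $d_n$ of distributive intervals in the weak order on $\Sn$?
In 2011 he recorded the values
\[
1,\ 3,\ 16,\ 124,\ 1262,\ 15898,\ 238572,\ 4152172
\]
for $1\le n\le 8$ \cite[A190291]{OEIS}.
Bonichon and Morel \cite{BM} met the sequence again in their census of pattern-avoiding $3$-permutations, where they showed that it counts pairs of permutations avoiding $(21,12)$ and $(123,321)$.
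To our knowledge, no recurrence, generating function or asymptotic formula for $d_n$ has been found before.

Our problem has a close neighbor.
The pairs avoiding $(21,12)$ and $(123,312)$ are, up to symmetry, the allowable pairs of a priority queue, of which there are $(n+1)^{n-1}$ \cite{AT}.
Tewari and van Willigenburg \cite{TvW} realized these pairs as equivalence classes of two-columned tableaux, selected from each class its unique sink under a $0$-Hecke action, and counted the sinks by reading them as labeled paths traced out by a priority queue.
We borrow their idea of encoding pairs by canonical labeled paths; ours are traced out by a first-in first-out queue with a bypass, and can also be described as sinks.
The difficulty in our setting is that each bypassing label must be compared with a moving window of stored labels, so a sink does not split at its returns to a given height.
It does split along the stay of its largest stored label, and the two remaining pieces interact only through the lengths of two queues.

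This leads to our first main result, Theorem~\ref{thm:riccati}.
It states that $\sum_n d_nx^n/n!$ is the corner entry $M_{0,0}(x,0)$ of the solution $M(t,y)$ of
\[
\frac{\partial M}{\partial t}-\frac{\partial M}{\partial y}=MKM+AM+MA^{\mathsf T}+C,
\]
where $K$, $A$ and $C$ are infinite matrices with explicit rational generating functions.
The theorem also keeps track of the rank of the interval, and it yields a polynomial-time recurrence.
Our second main result, Theorem~\ref{thm:asymptotics}, is that
\[
d_n=\bigl(\kappa\mu^n+O(\nu^n)\bigr)\,n!\qquad\text{with }\kappa>0\text{ and }2<\nu<\mu .
\]
We do not obtain a closed formula for $d_n$ or for $\mu$.
Section~\ref{sec:final} says what remains unproved.

\smallskip
\noindent{\bf Outline of the article.}
Section~\ref{sec:prelims} fixes notation and expresses $d_n$ as a sum of volumes.
In Section~\ref{sec:hecke} we define the $0$-Hecke operators and identify their sinks.
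Section~\ref{sec:riccati} derives the Riccati equation and the recurrence.
Section~\ref{sec:asymptotics} uses a second encoding, by labeled Motzkin paths, to obtain the asymptotics and to describe a random distributive interval.
In Section~\ref{sec:capacity} we return to priority queues and extend the enumeration of Atkinson and Tulley \cite{ATu} from capacity $2$ to every capacity.

\section{Preliminaries}\label{sec:prelims}
We write $[n]=\{1,\dots,n\}$ and $(a;q)_m=(1-a)(1-aq)\cdots(1-aq^{m-1})$, with $(a;q)_0=1$.
A \emph{factor} of a word is a contiguous subword.

\subsection{The weak order}
Permutations are written in one-line notation.
An \emph{inversion} of $\sigma\in\Sn$ is a pair of values $(i,j)$ such that $i<j$ and $j$ appears to the left of $i$.
Let $\Inv(\sigma)$ be the set of inversions and let $\inv(\sigma)$ be its size.
The (right) \emph{weak order} is defined by $\sigma\le\tau$ if and only if $\Inv(\sigma)\subseteq\Inv(\tau)$.
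The left weak order is isomorphic to it.

If $\sigma\le\tau$ and $\gamma=\sigma^{-1}\tau$, then $[\sigma,\tau]$ is isomorphic to $[\mathrm{id},\gamma]$ \cite[Proposition 3.1.6]{BB}, and its \emph{rank} is $\inv(\gamma)$.
The lattice $[\mathrm{id},\gamma]$ is distributive if and only if $\gamma$ is fully commutative \cite[Theorem 3.2]{Stembridge}, which holds if and only if $\gamma$ avoids $321$ \cite[Theorem 2.1]{BJS}.
Let $d_n(q)$ be the sum of $q^{\mathrm{rank}}$ over the distributive intervals in $\Sn$, with $d_0(q)=1$, and put
\[
F(x;q)=\sum_{n\ge0}d_n(q)\frac{x^n}{n!},\qquad d_n=d_n(1),\qquad F(x)=F(x;1).
\]

\subsection{Volumes and blocks}
For $\gamma\in\Sn$, let $V(\gamma)$ be the volume of the set of $(\xi_1,\dots,\xi_n)\in[0,1]^n$ such that $\xi_i<\xi_j$ for all $(i,j)\in\Inv(\gamma)$.
We call $\xi_i$ the \emph{label} of the entry $i$.

\begin{lemma}\label{lem:volume}
We have $F(x;q)=\sum_\gamma q^{\inv(\gamma)}V(\gamma)x^{|\gamma|}$, where $\gamma$ ranges over the $321$-avoiding permutations of all sizes $|\gamma|\geq 0$.
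\end{lemma}
\begin{proof}
The pairs of values whose order differs in $\sigma$ and $\sigma\gamma$ are the pairs $\{\sigma(i),\sigma(j)\}$ with $(i,j)\in\Inv(\gamma)$.
Hence $\sigma\le\sigma\gamma$ if and only if $\sigma(i)<\sigma(j)$ for all $(i,j)\in\Inv(\gamma)$.
The points of $[0,1]^n$ whose coordinates are in a given relative order form a simplex of volume $1/n!$, so there are $n!\,V(\gamma)$ such $\sigma$.
\end{proof}

Cut $\gamma\in\Sn$ after every position $k$ with $\gamma([k])=[k]$, and standardize the pieces.
The resulting permutations are the \emph{blocks} of $\gamma$, and $\gamma$ is \emph{indecomposable} if it has exactly one block.
No inversion involves two different blocks.
Thus $\inv$ is additive over blocks, $V$ is multiplicative, and $[\mathrm{id},\gamma]$ is the direct product of the intervals attached to the blocks.
Let $G(x;q)$ be the part of the sum in Lemma~\ref{lem:volume} that comes from indecomposable permutations, and write $G(x)=G(x;1)=\sum_{n\ge1}g_nx^n/n!$. Then
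\begin{equation}\label{eq:blocks}
F(x;q)=\frac1{1-G(x;q)}.
\end{equation}

\section{0-Hecke operators on runs of a queue}\label{sec:hecke}
Consider a machine that reads the input $1,2,\dots,n$ and has a first-in first-out queue.
It has three operations.
\begin{enumerate}
\item The operation $\su$ moves the next input entry to the back of the queue.
\item The operation $\sd$ moves the entry at the front of the queue to the output.
\item The operation $\sby$ moves the next input entry directly to the output. We say that this entry \emph{overtakes} each entry currently in the queue.
\end{enumerate}
A \emph{run} is a word in $\su,\sd,\sby$ that can be executed and that transfers the whole input to the output.
For instance, the run $\su\sby\su\sd\sby\sd$ has output $2143$.
The inversions of the output are exactly the pairs $(i,j)$ such that $j$ overtakes $i$.
It is classical that the possible outputs are the $321$-avoiding permutations; see \cite{Tarjan}.
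We need a canonical run for each of them.

Call a run \emph{proper} if every entry that joins the queue is overtaken at least once.
For a proper run $R$, let $\pi_i(R)$ be obtained by replacing the letters in positions $i,i+1$ by $\sd\su$ if they are $\su\sd$, and let $\pi_i(R)=R$ otherwise.

\begin{lemma}\label{lem:hecke}
The operators $\pi_i$ act on the proper runs with a given output, and they satisfy the $0$-Hecke relations $\pi_i^2=\pi_i$, $\pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1}$, and $\pi_i\pi_j=\pi_j\pi_i$ for $|i-j|\ge2$.
\end{lemma}
\begin{proof}
In a factor $\su\sd$ of a proper run, the entry removed is not the entry just added.
Hence $\sd\su$ can be executed in its place, with the same effect on the queue and the output.
The first and third relations are clear.
If the letters in positions $i,i+1,i+2$ do not include $\sby$, then both sides of the second relation sort them with the $\sd$'s first.
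Otherwise at least one of $\pi_i,\pi_{i+1}$ acts trivially throughout, and the relation follows from the first.
\end{proof}

As in \cite{TvW}, we single out the runs that no operator moves.
A \emph{sink} is a run with no factor $\su\sd$.
In a sink every maximal string of $\su$'s is followed by $\sby$, so every sink is proper.

\begin{theorem}\label{thm:sink}
Taking the output is a bijection from sinks to $321$-avoiding permutations.
\end{theorem}
\begin{proof}
The output of a run is the union of two increasing subsequences, so it avoids $321$.
Consider a sink with output $\gamma$.
An entry output by $\sby$ is a left-to-right maximum of $\gamma$.
An entry output by $\sd$ has been overtaken, so it is not one.
Every string of $\su$'s directly precedes a $\sby$, and its length is forced by the entry that this $\sby$ outputs.
Therefore the sink must be the following word.
Read $\gamma$ from left to right.
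For a left-to-right maximum $m$, write $\su^{m-m'-1}\sby$, where $m'$ is the previous left-to-right maximum, or $0$ if there is none.
For any other entry, write $\sd$.

Conversely, if $\gamma$ avoids $321$, then the entries that are not left-to-right maxima appear in increasing order.
Each of them is thus at the front of the queue when it is needed, and the word just described is a sink with output $\gamma$.
\end{proof}

\section{Labeled sinks and a Riccati equation}\label{sec:riccati}
To cut sinks into pieces, we allow the queue to be nonempty at the start and at the end.

\subsection{Open sinks}
An \emph{open sink from $i$ to $j$} is a word in $\su,\sd,\sby$ with no factor $\su\sd$ that can be executed on a queue holding $i$ entries and leaves $j$ entries in it.
Its \emph{stored entries} are the $i$ initial entries and the entries read by $\su$.
Its \emph{bypassing entries} are those read by $\sby$.
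Its \emph{size} is the total number of entries, and there are finitely many open sinks of each size.

Let $t,y\ge0$.
A \emph{labeling} assigns a number in $[0,t]$ to each stored entry and a number in $[0,t+y]$ to each bypassing entry, so that every bypassing entry has a larger label than all the entries it overtakes.
The volume of the set of labelings is a homogeneous polynomial in $t$ and $y$ whose degree is the size, as one sees by specifying which labels exceed $t$.
The \emph{weight} of an open sink is this volume multiplied by $q^r$, where $r$ is the number of pairs in which one entry overtakes the other.

Let $M_{i,j}(t,y)$ be the total weight of the open sinks from $i$ to $j$, and let $M=(M_{i,j})_{i,j\ge0}$.
The series $M_{i,j}\in\mathbb{Q}[q][[t,y]]$ is divisible by $t^{\max(i,j)}$, so all the matrix products below are well defined.
Reversing a word and interchanging $\su$ with $\sd$ preserves the absence of $\su\sd$, the first-in first-out rule and the weight.
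Hence $M$ is symmetric.

\subsection{Cutting at the largest stored label}
We identify a matrix $X=(X_{i,j})_{i,j\ge0}$ with the series $\sum X_{i,j}z^iw^j$.
Define three matrices by
\begin{align*}
K&=\sum_{m\ge1}\frac{(qy)^m}{(qz;q)_m\,(qw;q)_m},\\
A&=\sum_{m\ge0}\frac{z\,(qy)^m}{(1-q^mzw)\,(tz;q)_{m+1}\,(qw;q)_m},\\
C&=\sum_{m\ge0}\frac{zw\,(qy)^m}{(1-q^mtzw)^2\,(tz;q)_{m+1}\,(tw;q)_{m+1}}.
\end{align*}
At $q=1$ the sums are geometric. With $\Delta(z,w)=(1-z)(1-w)-y$ they become
\[
K=\frac{y}{\Delta(z,w)},\qquad
A=\frac{z(1-w)}{(1-zw)\,\Delta(tz,w)},\qquad
C=\frac{zw}{(1-tzw)^2\,\Delta(tz,tw)}.
\]
Juxtaposition of matrices always denotes the matrix product.
Let $E$ be the matrix with $E_{0,0}=1$ and all other entries zero.

\begin{theorem}\label{thm:riccati}
We have $F(x;q)=M_{0,0}(x,0)$, and $M$ satisfies
\begin{equation}\label{eq:riccati}
\frac{\partial M}{\partial t}-\frac{\partial M}{\partial y}=MKM+AM+MA^{\mathsf T}+C,
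\qquad M(0,y)=\frac{E}{1-y}.
\end{equation}
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:volume} and Theorem~\ref{thm:sink}.
When $t=0$, only the words $\sby^m$ with no initial entries have nonzero weight, which gives the initial condition.

The left side of the differential equation is the derivative of $M$ with respect to $t$ when $t+y$ is held constant.
An open sink with no stored entry contributes nothing to this derivative.
For any other open sink, classify the labelings by the stored entry $e$ with the largest label and by the value $s$ of that label.
The volume is then $\sum_e\int_0^t v_e(s)\,ds$, where $v_e(s)$ depends on $s$ and $t+y$ only.
Its derivative is $\sum_ev_e(t)$.
So we must add up the weights of the open sinks from $i$ to $j$ in which one stored entry $e$ is marked and given the label $t$.

Let $S$ be the factor executed while $e$ is in the queue, not including the letters that add and remove $e$.
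Suppose that $S$ contains $m$ letters $\sby$.
These $m$ entries overtake $e$, so their labels lie in $(t,t+y]$.
Such a label exceeds every stored label and is subject to no further condition.
Thus these entries contribute $y^m$ to the volume, and overtaking $e$ contributes $q^m$.
Since $S$ has no factor $\su\sd$, it can be written uniquely as
\begin{equation}\label{eq:stay}
S=\sd^{k_0}\su^{l_0}\;\sby\;\sd^{k_1}\su^{l_1}\;\sby\cdots\sby\;\sd^{k_m}\su^{l_m}.
\end{equation}
Put $k=\sum k_r$ and $l=\sum l_r$.
Each of the $k_r$ entries removed by $\sd^{k_r}$ is overtaken $r$ times during $S$, and each of the $l_r$ entries added by $\su^{l_r}$ is overtaken $m-r$ times during $S$.
There are four cases.

\emph{Case 1: $e$ is in the queue neither at the start nor at the end.}
The word is $R_1\,\su\,S\,\sd\,R_2$.
The entries removed during $S$ are exactly those ahead of $e$ when it arrives.
The entries added during $S$ are exactly those behind $e$ when it leaves.
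Hence $R_1$ is an open sink from $i$ to $k$, and $R_2$ is an open sink from $l$ to $j$.
The factor $\su S\sd$ avoids $\su\sd$ if and only if $m\ge1$ and $k_0=l_m=0$.
Conversely, any $R_1$, $S$, $R_2$ with these properties form an open sink, because no factor $\su\sd$ can arise at the end of $R_1$ or at the start of $R_2$.

The pieces $R_1$ and $R_2$ have disjoint sets of entries, and no remaining condition on the labels involves both.
So their weights multiply.
For fixed $m$, summing over $k_1,\dots,k_m$ with the factor $z^k$ gives $1/(qz;q)_m$, and summing over $l_0,\dots,l_{m-1}$ with the factor $w^l$ gives $1/(qw;q)_m$.
This case contributes $\sum_{k,l}M_{i,k}K_{k,l}M_{l,j}$.

\emph{Case 2: $e$ is in the queue at the start but not at the end.}
The word is $S\,\sd\,R_2$, and the only restrictions on \eqref{eq:stay} are $m\ge0$ and $l_m=0$.
At the start there are $k$ entries ahead of $e$ and some number $p\ge0$ of entries behind it.
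Thus $i=k+1+p$, and $R_2$ is an arbitrary open sink from $p+l$ to $j$.
Let $z$ record $i$ and let $w$ record $p+l$.
The entry $e$ gives a factor $z$.
The entries ahead of $e$ are overtaken only during $S$, so their labels are free in $[0,t]$, and they give $1/(tz;q)_{m+1}$.
The $p$ entries behind $e$ are each overtaken $m$ times during $S$ and give $1/(1-q^mzw)$.
The entries added during $S$ give $1/(qw;q)_m$.
The labels of the last two groups are accounted for in the weight of $R_2$.
This case contributes $(AM)_{i,j}$.

\emph{Case 3: $e$ is in the queue at the end but not at the start.}
Reversal turns this into Case 2 with $i$ and $j$ interchanged.
Since $M$ is symmetric, the contribution is $(AM)_{j,i}=(MA^{\mathsf T})_{i,j}$.

\emph{Case 4: $e$ is in the queue throughout.}
The word is $S$, with no restriction on \eqref{eq:stay}, and all other stored labels are free in $[0,t]$.
Let $z$ record $i$ and let $w$ record $j$.
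The entry $e$ gives $zw$.
The entries that are removed give $1/(tz;q)_{m+1}$, and those that are added give $1/(tw;q)_{m+1}$.
The other entries that stay throughout form two lists, one ahead of $e$ and one behind it, and each list gives $1/(1-q^mtzw)$.
This case contributes $C_{i,j}$.
\end{proof}

\subsection{The recurrence}
Expand every matrix as $X=\sum_{a,b\ge0}X^{[a,b]}\,t^ay^b/a!$, so that
\begin{equation}\label{eq:convolution}
(XY)^{[a,b]}=\sum_{\alpha=0}^{a}\sum_{\beta=0}^{b}\binom a\alpha X^{[\alpha,\beta]}\,Y^{[a-\alpha,b-\beta]}.
\end{equation}

\begin{corollary}\label{cor:recurrence}
The polynomial $d_n(q)$ is the $(0,0)$ entry of $M^{[n,0]}$, where $M^{[0,b]}=E$ and
\[
M^{[a+1,b]}=(b+1)\,M^{[a,b+1]}+\bigl(MKM+AM+MA^{\mathsf T}+C\bigr)^{[a,b]}.
\]
This recurrence determines $M$ and computes $d_n(q)$ in time polynomial in $n$.
For $q=1$ it uses $O(n^7)$ arithmetic operations on integers of $O(n\log n)$ bits.
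\end{corollary}
\begin{proof}
The recurrence is \eqref{eq:riccati} read coefficientwise.
Its right side involves only matrices $M^{[\alpha,\beta]}$ with $\alpha\le a$ and $\alpha+\beta\le a+b+1$.
Hence it determines $M$ by induction on $a$, and only the matrices $M^{[a,b]}$ with $a+b\le n$ are needed for $d_n(q)$.
These $O(n^2)$ matrices vanish outside the rows and columns $0,\dots,n$, so $K$, $A$ and $C$ may be truncated to that range.
If the coefficients of $KM$ are stored along the way, then by \eqref{eq:convolution} each step requires $O(n^2)$ matrix products, each costing $O(n^3)$ operations.

All entries are polynomials in $q$ of degree $O(n^2)$ with nonnegative integer coefficients.
At $q=1$ they are at most $e^{O(n)}n!$.
For $K$, $A$ and $C$ this follows from their formulas, and for $M$ it holds because there are $e^{O(n)}$ open sinks of size at most $n$.
\end{proof}

For example, put $x=t+y$. Up to total degree $2$ in $t$ and $x$, the recurrence gives
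\[
M_{0,0}=1+x+x^2+q\bigl(xt-\tfrac{t^2}2\bigr),\qquad
M_{1,0}=t+xt+q\bigl(xt-\tfrac{t^2}2\bigr),\qquad M_{2,0}=t^2 .
\]
Row $0$ of $A$ and of $C$ vanishes, so the $(0,0)$ entry of \eqref{eq:riccati} yields
\[
F(x;q)=\frac1{1-x}+\int_0^x\sum_{m\ge1}q^m(x-t)^m\Biggl(\sum_{i\ge0}q^i\genfrac{[}{]}{0pt}{}{m-1+i}{i}_qM_{i,0}(t,x-t)\Biggr)^2dt .
\]
Substituting the three series above, we find
\[
d_3(q)=6+6q+4q^2,\qquad d_4(q)=24+36q+38q^2+22q^3+4q^4 .
\]
Thus $d_3=16$ and $d_4=124$.
One more round at $q=1$ gives $d_5=1262$, in agreement with Stanley's values.

\section{Labeled Motzkin paths and asymptotics}\label{sec:asymptotics}
Throughout this section $q=1$, except in Corollary~\ref{cor:random}.

\begin{theorem}\label{thm:asymptotics}
The series $F(x)$ extends to a meromorphic function on $|x|<1/2$.
The equation $G(\rho)=1$ has a unique positive solution $\rho$ within the disc of convergence of $G$, and $\rho<1/2$.
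With $\mu=1/\rho$ and $\kappa=1/(\rho\,G'(\rho))$, there is a constant $\nu$ with $2<\nu<\mu$ such that
\[
d_n=\bigl(\kappa\mu^n+O(\nu^n)\bigr)\,n!.
\]
\end{theorem}

We prove this with an integral transfer operator, a device used for consecutive patterns by Ehrenborg, Kitaev and Perry \cite{EKP}.
Our states have unbounded dimension, so the main task is to control the operator on long queues.

\subsection{Arcs and Motzkin paths}
The encoding below is the restriction to $321$-avoiding permutations of the one due to Foata and Zeilberger \cite{FZ}.
If $\gamma(p)>p$, we represent the entry $\gamma(p)$ by an \emph{upper arc}, the open interval $(p,\gamma(p))$.
If $\gamma(p)<p$, we represent it by a \emph{lower arc}, the open interval $(\gamma(p),p)$.

\begin{lemma}\label{lem:arcs}
Let $\gamma$ avoid $321$.
Its inversions are exactly the pairs formed by a lower arc and an upper arc that intersect, and the upper arc carries the larger entry.
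No two arcs of the same kind are nested, and no arc contains a fixed point.
\end{lemma}
\begin{proof}
The difference $\gamma(p)-p$ is the number of smaller entries to the right of position $p$ minus the number of larger entries to its left.
As $\gamma$ avoids $321$, one of these two numbers is zero.
So if $p<p'$ and $\gamma(p)>\gamma(p')$, then $\gamma(p)>p$ and $\gamma(p')<p'$.
An upper arc $(p,\gamma(p))$ and a lower arc $(\gamma(p'),p')$ intersect if and only if $p<p'$ and $\gamma(p')<\gamma(p)$.
This proves the first claim.
Two nested arcs of the same kind, or an arc containing a fixed point, would give an inversion of a different form.
\end{proof}

Scan the points $1,\dots,n$ from left to right.
Between consecutive points there are equally many open lower and upper arcs, and we call their common number the \emph{height}.
By Lemma~\ref{lem:arcs}, arcs of each kind close in the order in which they open.
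Accordingly, a \emph{state} of height $h\ge0$ is a pair of lists
\[
s=(a_1,\dots,a_h;\,b_1,\dots,b_h)\in[0,1]^{2h}\quad\text{with }a_i<b_j\text{ for all }i,j.
\]
It records the labels of the open lower and upper arcs, oldest first.
At each point, one of five \emph{moves} occurs.
\begin{enumerate}
\item A \emph{rise} appends a new label to each list.
\item A \emph{fall} deletes the first label of each list.
\item An \emph{$a$-shift} deletes the first $a$ and appends a new $a$.
\item A \emph{$b$-shift} deletes the first $b$ and appends a new $b$.
\item A \emph{rest} occurs at a fixed point and changes nothing.
\end{enumerate}
Falls and shifts require $h\ge1$, and a rest requires $h=0$.
Every sequence of $n$ moves from height $0$ to height $0$ comes from exactly one $321$-avoiding permutation.
Indeed, closing the arcs in order of opening produces a permutation in which every inversion involves one upper and one lower arc, and such a permutation avoids $321$.

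For a function $f$ on states, define
\[
(Tf)(s)=\sum_{\text{moves allowed at }s}\ \int f(s').
\]
Here $s'$ is the result of the move, and the integral is over those values of the new labels in $[0,1]$ for which $s'$ is a state.
For a fall or a rest, the term is simply $f(s')$.
Let $f_0$ be the indicator function of the empty state $\varnothing$.
Lemmas~\ref{lem:volume} and~\ref{lem:arcs} give
\begin{equation}\label{eq:transfer}
d_n/n!=(T^nf_0)(\varnothing).
\end{equation}

\subsection{The transfer operator}
We let $T$ act on the Banach space of complex Borel functions on states for which
\[
\|f\|=\sup_s\,2^{-h(s)}|f(s)|
\]
is finite, where $h(s)$ is the height of $s$.
The value $(T^Nf)(s)$ is a sum over sequences of $N$ moves.
Define the \emph{mass} of such a sequence at $s$ to be $2^{\#\text{rises}-\#\text{falls}}$ times the volume of its admissible new labels.
If we keep only some of the sequences, then the norm of the resulting operator is at most the supremum over $s$ of their total mass.
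The two labels created by a rise must be in increasing order, an event of volume $1/2$.
Hence every sequence has mass at most $1$, and in particular $\|T\|\le4$.

Fix $L\ge1$, and let $P$ be multiplication by the indicator function of the states of height at least $L$.

\begin{lemma}\label{lem:high}
We have $\|PT^L\|\le(2L+1)2^L$.
\end{lemma}
\begin{proof}
Start from a state of height at least $L$ and make $L$ moves.
No rest occurs, and none of the new labels is deleted.
If $r$ new $a$'s and $r'$ new $b$'s are created, then all of the former are smaller than all of the latter.
So the volume of the new labels is at most
\[
\frac{r!\,r'!}{(r+r')!}=(r+r'+1)\int_0^1\theta^r(1-\theta)^{r'}d\theta\le(2L+1)\int_0^1\theta^r(1-\theta)^{r'}d\theta .
\]
Summing over the four possible moves at each step, the total mass is at most
\[
(2L+1)\int_0^1\Bigl(2\theta(1-\theta)+\tfrac12+\theta+(1-\theta)\Bigr)^Ld\theta\le(2L+1)2^L.\qedhere
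\]
\end{proof}

\begin{lemma}\label{lem:low}
For every $N\ge1$, the operator $(I-P)T^N$ is the sum of a compact operator and an operator of norm at most $2(N+1)^L2^N$.
\end{lemma}
\begin{proof}
The starting state $s$ now has height $h<L$.
First consider the sequences of $N$ moves after which some label of $s$ is still present.
If this label is an $a$, then no rest occurs and fewer than $L$ of the moves are falls or $a$-shifts.
There are at most $\sum_{k<L}\binom Nk2^N\le(N+1)^L2^N$ such sequences, and the same bound holds if the label is a $b$.
Since each has mass at most $1$, they give an operator of the required norm.

Next fix $h<L$ and a sequence that deletes all labels of $s$.
Its final state depends only on the vector $\xi$ of new labels, which has at most $2N$ coordinates.
The admissibility of $\xi$ is a finite list of inequalities.
Each compares a coordinate of $\xi$ with another coordinate of $\xi$ or with a coordinate of $s$.
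If every coordinate of $s$ moves by at most $\delta$, then the admissible set changes by a set of volume at most $4NL\delta$.
Therefore the term of $T^N$ coming from this sequence maps the unit ball to a uniformly bounded and uniformly Lipschitz family of functions on the states of height $h$.
These states form a bounded subset of $\mathbb{R}^{2h}$, so the term is compact by the Arzel\`a--Ascoli theorem.
There are finitely many choices of $h$ and of the sequence.
\end{proof}

\begin{lemma}\label{lem:meromorphic}
The series $F(x)$ extends to a meromorphic function on $|x|<1/2$.
\end{lemma}
\begin{proof}
Let $0<r<1/2$, and choose $L$ so that $\Lambda=2(2L+1)^{1/L}$ satisfies $\Lambda r<1$.
Induction on $k$ gives
\[
T^{kL}=(PT^L)^k+\sum_{j=0}^{k-1}(PT^L)^j\,(I-P)T^{(k-j)L}.
\]
By Lemmas~\ref{lem:high} and~\ref{lem:low}, we can write $T^{kL}=Q+B$ with $Q$ compact and
\[
\|B\|\le\Lambda^{kL}\bigl(1+2k(kL+1)^L\bigr).
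\]
Choose $k$ so large that $r^N\|B\|<1$, where $N=kL$.
For $|x|<r$ the operator $I-x^NB$ has a holomorphic inverse, and
\[
I-x^NT^N=(I-x^NB)\bigl(I-x^N(I-x^NB)^{-1}Q\bigr).
\]
We now use the analytic Fredholm theorem \cite{Steinberg}.
It states that if $Q(x)$ is a holomorphic family of compact operators on a Banach space, defined on a connected open set, and $I-Q(x)$ is invertible at one point, then $(I-Q(x))^{-1}$ is meromorphic on that set.
Taking the point $x=0$, we see that $(I-x^NT^N)^{-1}$ is meromorphic on $|x|<r$.
Hence so is
\[
(I-xT)^{-1}=(I+xT+\dots+x^{N-1}T^{N-1})(I-x^NT^N)^{-1}.
\]
By \eqref{eq:transfer} we have $F(x)=\bigl((I-xT)^{-1}f_0\bigr)(\varnothing)$ near $0$, and the lemma follows.
\end{proof}

\subsection{The dominant pole}
It remains to show that $F$ does have a pole in this disc.

\begin{lemma}\label{lem:lower}
For $n\ge2$ we have $g_n/n!\ge2^{n-2}/n$.
\end{lemma}
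\begin{proof}
Let $\gamma\in\Sn$ be indecomposable and $321$-avoiding, with $r$ lower arcs.
It has no fixed point, and so it has $n-r$ upper arcs.
Any labeling in which all lower arcs have smaller labels than all upper arcs is admissible.
Hence $V(\gamma)\ge\binom nr^{-1}$.

The moves of $\gamma$ begin with a rise, end with a fall, and keep the height positive in between.
The middle $n-2$ moves are determined by the set of times at which an $a$ is appended and the set of times at which an $a$ is deleted.
These are two subsets of $[n-2]$ of size $r-1$, subject only to the condition that no initial segment contains more elements of the second than of the first.
By the reflection principle, the number of such $\gamma$ is the Narayana number
\[
\binom{n-2}{r-1}^2-\binom{n-2}{r-2}\binom{n-2}{r}=\frac1{n-1}\binom{n-1}{r}\binom{n-1}{r-1}.
\]
Dividing by $\binom nr$ gives $\frac1n\binom{n-2}{r-1}$, and we sum over $1\le r\le n-1$.
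\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
By \eqref{eq:blocks} and Lemma~\ref{lem:meromorphic}, the function $G=1-1/F$ is meromorphic on $|x|<1/2$.
Let $\rho_G>0$ be its radius of convergence at $0$.
Since $g_1=1$, Lemma~\ref{lem:lower} gives the coefficientwise bound
\begin{equation}\label{eq:log}
G(x)\ge\frac x2+\frac14\log\frac1{1-2x},
\end{equation}
so $\rho_G\le1/2$.
We claim that $G(x)\to\infty$ as $x$ increases to $\rho_G$.
If $\rho_G=1/2$, this follows from \eqref{eq:log}.
If $\rho_G<1/2$, then $\rho_G$ is a singularity of $G$ by Pringsheim's theorem, and it must be a pole.

Hence there is a unique $\rho\in(0,\rho_G)$ with $G(\rho)=1$.
We are now in the supercritical sequence schema of \cite[Section V.2]{FS}.
Explicitly, if $|x|\le\rho$ and $G(x)=1$, then equality holds in $|G(x)|\le G(|x|)\le 1$.
This forces $|x|=\rho$ and makes every term of $G(x)$ nonnegative, so $x=\rho$ because $g_1=1$.
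Also $G'(\rho)>0$.
Thus $F(x)-\kappa/(1-x/\rho)$ is holomorphic on a disc of radius greater than $\rho$, and Cauchy's estimate completes the proof.
\end{proof}

\begin{remark}
By subtracting further poles, we obtain for every $\lambda>2$ a finite expansion $d_n/n!=\sum_jp_j(n)\mu_j^n+O(\lambda^n)$ with polynomials $p_j$.
The constant $\mu$ can be approximated efficiently.
Let $\rho_N$ be the positive solution of $\sum_{n\le N}g_nx^n/n!=1$, an equation whose coefficients are supplied by Corollary~\ref{cor:recurrence} and \eqref{eq:blocks}.
Then
\[
0\le\rho_N-\rho\le\sum_{n>N}g_n\rho^n/n!,
\]
because the truncated series has derivative at least $1$.
This bound decreases exponentially in $N$, since $\rho<\rho_G$.
\end{remark}

\begin{corollary}\label{cor:random}
Choose a distributive interval $[\sigma,\tau]$ in $\Sn$ uniformly at random.
With probability tending to $1$, every block of $\sigma^{-1}\tau$ has size $O(\log n)$.
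The expected rank of the interval is $\alpha n+O(1)$, where $\alpha=\kappa\,\frac{\partial G}{\partial q}(\rho;1)>0$.
\end{corollary}
\begin{proof}
Put $f_n=d_n/n!$, which lies between two positive constant multiples of $\mu^n$.
The expected number of blocks of size $m$ is
\[
\frac{g_m}{m!}\sum_{i=0}^{n-m}\frac{f_i\,f_{n-m-i}}{f_n}=O\Bigl(n\,\frac{g_m}{m!}\,\rho^m\Bigr)=O(n\theta^m)
\]
for some $\theta<1$.
Summing over $m>c\log n$ for a large constant $c$ proves the first claim.

A block of size $m$ has at most $m^2$ inversions, so $\frac{\partial G}{\partial q}(x;1)$ converges for $|x|<\rho_G$.
By \eqref{eq:blocks} we have $\frac{\partial F}{\partial q}=F^2\,\frac{\partial G}{\partial q}$.
At $q=1$ this function has a double pole at $\rho$ and no other singularity in $|x|\le\rho$.
Its coefficient of $x^n$ is therefore $\bigl(\kappa^2\frac{\partial G}{\partial q}(\rho;1)\,n+O(1)\bigr)\mu^n$, and we divide by $f_n$.
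\end{proof}

\section{Allowable pairs of bounded capacity}\label{sec:capacity}
A \emph{priority queue} inserts the next input entry or deletes its smallest entry to the output.
A pair of permutations in $\Sn$ is \emph{$k$-allowable} if a priority queue that never holds more than $k$ entries can transform the first into the second.
Let $P_k(x)$ be the exponential generating function of these pairs.
Atkinson and Tulley \cite{ATu} found that $P_2(x)=1/(1+\log(1-x))$.
We are not aware of an enumeration for any $k\ge3$.
The method of Section~\ref{sec:riccati} provides one.

\begin{theorem}\label{thm:capacity}
Let $k\ge1$, and let the power series $W_{i,j}(t)$ for $0\le i\le j<k$ be defined by $W_{i,j}(0)=1$ and
\[
W_{i,j}'=\sum_{h=i}^{j}W_{i,h}W_{h,j}+\sum_{h=i+1}^{\min(j+1,\,k-1)}(h-i)\,(W_{i,h}-W_{i,h-1})\,W_{h-1,j}.
\]
Then $P_k=W_{0,0}$.
In particular, $P_k$ is differentially algebraic.
\end{theorem}
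\begin{proof}
Suppose that an insertion is immediately followed by the deletion of a different entry.
Interchanging the two operations preserves the output and does not increase the capacity needed.
Repeating this, we reach a computation in which every maximal string of insertions ends with the entry that is output next.
This computation is determined by the input and the output; compare \cite{AB}.
In it, write $\sby$ for an insertion followed at once by the deletion of the same entry, and write $\su$ and $\sd$ for the other insertions and deletions.
We obtain a word with no factor $\su\sd$ in which at most $k-1$ entries are stored at any time.
Now $\sd$ removes the smallest stored entry, and an entry read by $\sby$ must be smaller than all stored entries.
Conversely, every such word, together with an input that meets these conditions, gives a $k$-allowable pair.
Hence $P_k(t)$ is the total volume of these words when the labels lie in $[0,t]$.

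Call the labeled entries \emph{small}.
Introduce a fourth letter $\sg$, which stores an unlabeled \emph{large} entry that is never removed.
Consider the words with no factor $\su\sd$ or $\sg\sd$ that start with $i$ large entries, end with $j$ large entries, have no small entry stored at the start or the end, and never store more than $k-1$ entries in all.
Let $W_{i,j}(t)$ be their total volume.
Then $W_{0,0}=P_k$, and $W_{i,j}(0)=1$ because of the word $\sg^{j-i}$.

As in Theorem~\ref{thm:riccati}, the derivative $W_{i,j}'$ counts words with a marked small entry $e$ of label $t$.
If $e$ is read by $\sby$, then no small entry is stored at that moment.
Deleting this letter leaves two independent words, which gives the first sum.

Otherwise $e$ is stored, and it is removed at a moment when it is the only small entry stored.
Write the word as $R_1\,\sd\,R_2$, where the displayed $\sd$ removes $e$.
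If we regard $e$ as large, then $R_1$ is a word from $i$ to some $h\le k-1$ that does not end in $\sg$, with one of its $h-i$ letters $\sg$ marked.
The words from $i$ to $h$ that end in $\sg$ have total volume $W_{i,h-1}$.
The word $R_2$ is an arbitrary word from $h-1$ to $j$.
This decomposition is reversible and gives the second sum.

Finally, the $W_{i,j}$ generate a field of finite transcendence degree that is closed under differentiation, so each of them is differentially algebraic.
\end{proof}

\begin{corollary}
We have
\[
P_3(x)=\Biggl(1-\int_0^x\exp\biggl(\int_0^s\frac{(1+t)\,dt}{(1-t)\bigl(1+\log(1-t)\bigr)}\biggr)ds\Biggr)^{-1}.
\]
The numbers of $3$-allowable pairs for $n=1,\dots,5$ are $1,3,16,119,1126$.
\end{corollary}
\begin{proof}
Take $k=3$.
The equations with $i\geq1$ are solved by $W_{2,2}=1/(1-t)$, $W_{1,1}=1/(1+\log(1-t))$ and $W_{1,2}=W_{1,1}W_{2,2}$.
The remaining equations are
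\begin{align*}
W_{0,0}'&=W_{0,1}W_{0,0},\\
W_{0,1}'&=W_{0,1}^2+(2W_{0,2}-W_{0,1})W_{1,1},\\
W_{0,2}'&=W_{0,1}W_{0,2}+W_{0,2}W_{2,2}+(2W_{0,2}-W_{0,1})W_{1,2}.
\end{align*}
Substitute $W_{0,1}=UW_{0,0}$ and $W_{0,2}=UW_{0,0}/(1-t)$, with $U(0)=1$.
The first equation becomes $(1/W_{0,0})'=-U$, and each of the other two becomes $U'/U=W_{1,1}(1+t)/(1-t)$.
\end{proof}

\section{Final remarks}\label{sec:final}
\begin{enumerate}
\item The bound \eqref{eq:log}, evaluated at $x=0.477$, proves that $\mu>2.09$.
Extrapolation from Stanley's eight values suggests that $\mu\approx2.3$, but we have not proved this estimate.

\item We conjecture that $F$ has infinitely many poles in the interval $(0,1/2)$.
This would imply that $F$ is not D-finite, so that $d_n$ satisfies no linear recurrence with polynomial coefficients.
Our arguments do not decide this, because an eigenvalue of $T$ need not give rise to a pole of the single matrix coefficient in \eqref{eq:transfer}.

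\item Stembridge's criterion for distributivity holds in every Coxeter group.
We do not know whether the distributive intervals in types $B$ and $D$ are governed by an equation like \eqref{eq:riccati}.
In type $A$, one may also ask for the number of intervals $[\sigma,\tau]$ such that $\sigma^{-1}\tau$ avoids a longer decreasing pattern.
The machine then has several queues in parallel, and the stay of a single entry no longer separates a run into independent pieces.
\end{enumerate}

\end{document}
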